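\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{\operatorname{PGL}_2}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Heterotic compactifications with no large radius limit]{Halphen pencils, K3 fibrations, and heterotic compactifications with no large radius limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct families of four-dimensional non-geometric heterotic compactifications which have no large radius limit, answering a question of Malmendier and Morrison. No flux is needed, and all sixteen Wilson lines are allowed. Among rational bases with nef anticanonical class, those which carry a non-geometric compactification but no geometric one are exactly the Halphen surfaces of index $7$ through $42$. We also give two families whose F-theory duals are smooth Calabi--Yau fourfolds and whose monodromy is the entire group $O^+(\Lambda^{2,18})$.
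\end{abstract}

\maketitle

\section*{Introduction}

A string compactification is most often specified by a manifold, and it can be studied semiclassically when that manifold is large. Dualities offer another possibility: one lets the moduli of a higher-dimensional vacuum vary over a base, and patches them together with transformations that have no geometric origin. F-theory \cite{Vafa} is the prototype, and the idea has also been applied to the type II strings \cite{HMW} and the heterotic strings \cite{MMS}. A background presented in this way need not be new, however. It may just be an interior point of the moduli space of an ordinary compactification.

Malmendier and Morrison \cite{MM} met exactly this problem. They fibered the heterotic string on $T^2$, with one Wilson line, over a base $Z$, and used Siegel modular forms to write down the dual family of K3 surfaces. In six dimensions their families turned out to be the known duals of heterotic strings on K3. They asked whether the same thing happens in four dimensions, and suggested that fluxes might lead to something new. The dictionary between modular forms and K3 equations has since been extended to two Wilson lines \cite{CMS,CHM} and recently to eight \cite{Sakai,CMW}. The ring of modular forms for all sixteen has been identified \cite{OO,NU}, and many of the five-branes have been analyzed \cite{Font}. To our knowledge the four-dimensional question has remained open.\footnote{Non-geometric vacua are known from other methods, notably quasicrystalline orbifolds \cite{HMV,BTV}. Heterotic vacua with eight supercharges which are confined to a non-geometric phase were recently proposed in \cite{AMW}. For four-dimensional F-theory duals of geometric heterotic models see \cite{FMW,AT}, and for extensions of the duality to more general bases see \cite{HLY,AGLM}.}

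We show that in four dimensions there are new models, even without flux. The bases which produce them are Halphen surfaces, that is, rational elliptic surfaces with a fiber of multiplicity $m$. Such a surface carries an elliptic Calabi--Yau threefold only if $m\le6$. We prove that it carries a non-geometric compactification, with some number of Wilson lines, exactly when $m\le42$. For $m\ge7$ these compactifications have no large radius limit, even if the base is allowed to vary.

We then construct two families with smooth F-theory duals, in which the monodromy is the full group $O^+(\Lambda^{2,18})$ rather than the subgroup $O^+(L^{2,3})$ of \cite{MM}. One has a Halphen base and no large radius limit at all. The other has base $\PP^2$ and no large radius limit on a smooth threefold. What we prove are statements in algebraic geometry. As in \cite{MM}, their physical reading relies on applying F-theory/heterotic duality fiber by fiber.

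Section~\ref{sec:review} recalls the eight-dimensional duality, and Section~\ref{sec:models} defines the models and their large radius limits. The Halphen bases appear in Section~\ref{sec:fourD}. The two smooth families are constructed in Section~\ref{sec:smooth}, their five-branes are studied in Section~\ref{sec:branes}, and their moduli in Section~\ref{sec:moduli}. We close with a discussion of what is left open. Two longer proofs are given in appendices.

\section{Review of the duality in eight dimensions}\label{sec:review}

Following \cite{MM}, we take the parameter space of the heterotic string on $T^2$ to be $\mathcal D_{2,18}/O^+(\Lambda^{2,18})$. Here $\Lambda^{2,18}$ is the even unimodular lattice of signature $(2,18)$, and $O^+$ is the subgroup preserving the orientation of positive planes. The F-theory dual is the elliptic surface
\begin{equation}
S_v:\quad y^2=x^3+f(t)\,x+g(t),\qquad \deg f\le8,\quad\deg g\le12 .
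\end{equation}
We regard $f\,\partial_t^4$ and $g\,\partial_t^6$ as pluri-anticanonical sections on $\PP^1$. The pairs $v=(f,g)$ then form a representation $V$ of $\PGL$, whose action respects the two-form $dt\wedge dx/y$. We give $f$ and $g$ weights $4$ and $6$, and write $\lambda\cdot v=(\lambda^4f,\lambda^6g)$.

Three known facts will be used. First, call a point where $f$ and $g$ vanish to orders at least $4$ and $6$ a \emph{$(4,6)$-point}. The surface $S_v$ is a K3 surface with at worst rational double points exactly when $4f^3+27g^2\not\equiv0$ and there is no $(4,6)$-point. The pair $v$ is stable exactly when there is no $(4,6)$-point \cite{Miranda}. A stable orbit has finite stabilizers, and is determined by the values of the invariants.

Second, the period map identifies the graded ring $\C[V]^{\PGL}$ with the ring of modular forms for $O^+(\Lambda^{2,18})$, and its Proj with the Baily--Borel compactification (\cite[Theorem 7.9]{OO}; see also \cite{NU}). So we use ``invariant'' and ``modular form'' interchangeably. We will not need any Fourier expansions.

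Third, the boundary of that compactification consists of two curves \cite[\S7]{OO}, parameterized by
\begin{equation}
\iota_1(a,b)=(at^4,\,bt^6),\qquad \iota_2(a,b)=(-3h^2,\,2h^3),\quad h=t^3+at+b .
\end{equation}
They are the large radius limits of the $\mathfrak e_8\oplus\mathfrak e_8$ and $\mathfrak{so}(32)$ strings, respectively. In both cases the large torus is $y^2=x^3+ax+b$, and $a$ and $b$ have weights $4$ and $6$.

For either choice of $\iota$, the invariants of $\iota(a,b)$ determine $(a,b)$. Indeed, $\iota_1(a,b)$ is fixed by a maximal torus and so has a closed orbit. An element of $\PGL$ relating two nonzero pairs of this form preserves $\{0,\infty\}$, and sends $t\partial_t$ to $\pm t\partial_t$. For $\iota_2$, the map $h\mapsto(-3h^2,2h^3)$ on binary quartics is finite, injective and equivariant, and $a,b$ are the invariants of the quartic $h$. By homogeneity, if $I_\nu$ are generating invariants of weights $w_\nu$, then
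\begin{equation}\label{eq:proper}
|a|^{1/4}+|b|^{1/6}\le \text{const}\cdot\max_\nu\,\bigl|I_\nu(\iota(a,b))\bigr|^{1/w_\nu}.
\end{equation}

\section{Non-geometric models with sixteen Wilson lines}\label{sec:models}

Let $Z$ be a smooth projective variety. A \emph{model over $Z$} consists of a smooth projective variety $W$, a morphism $\pi:W\to Z$ with general fiber $\PP^1$, and sections $f\in H^0(W,-4K_W)$ and $g\in H^0(W,-6K_W)$. For supersymmetry we require that
\begin{equation}
X:\quad y^2=x^3+fx+g
\end{equation}
be Calabi--Yau, by which we mean that $4f^3+27g^2\not\equiv0$ and that $X$ has at worst canonical singularities. The construction of \cite{MM} is the special case
\begin{equation}\label{eq:MM}
y^2=x^3+(at^4+ct^3)\,x+t^7+bt^6+dt^5,
\end{equation}
where $a,b,c,d$ are sections of $-4K_Z,-6K_Z,-10K_Z,-12K_Z$, proportional to the Siegel modular forms $\psi_4,\psi_6,\chi_{10},\chi_{12}$. We do not assume that $W$ is a $\PP^1$-bundle, or that any gauge symmetry is unbroken.

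It is convenient to test the Calabi--Yau condition by an integral. For rational sections $f,g$ of $-4K_B,-6K_B$ on a smooth projective variety $B$, the Weierstrass variety carries a top form $\Omega$, given locally by $dx/y\wedge dz_1\wedge\dots\wedge dz_n$. We call $\int|\Omega|^2$ its \emph{volume}. The volume is a birational invariant, and pulling back by a generically finite map multiplies it by the degree. When $f$ and $g$ are regular, the Weierstrass variety is normal and Gorenstein and $\Omega$ generates its canonical sheaf. It is then Calabi--Yau exactly when its volume is finite.

In particular, $S_v$ has a volume $\vol(v)$, with $\vol(\lambda\cdot v)=|\lambda|^{-2}\vol(v)$. The volume of $X$ is the integral over $Z$ of the volumes of the fibers, so the general fiber of a model is a K3 surface. We will repeatedly use the following obstruction. A nonzero anticanonical section $s$ on a rational surface vanishes along a curve, so
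\begin{equation}\label{eq:div}
\int_Z|s|^{-2}=\infty .
\end{equation}
Thus a threefold $y^2=x^3+\alpha s^4x+\beta s^6$ with constant $\alpha,\beta$ is never Calabi--Yau. Neither is a fourfold whose general fibers are $s(z)\cdot v_0$ for a fixed $v_0\in V$.

A modular form $I$ of weight $w$, evaluated on the fibers of a model, gives a rational section $I(f,g)$ of $-wK_Z$. This section is regular. To see this, restrict to a general very ample curve in $Z$. Its preimage in $W$ is a smooth surface which blows down to a $\PP^1$-bundle, and pluri-anticanonical sections stay regular under blowing down. The sections $I(f,g)$ describe the heterotic moduli as they vary over $Z$.

Now consider a sequence of models over bases $Z_n$ which converge to $Z_\infty$ in a smooth projective family. We say that the sequence has a \emph{large radius limit} if there are $a\in H^0(Z_\infty,-4K)$ and $b\in H^0(Z_\infty,-6K)$, and a choice of $\iota\in\{\iota_1,\iota_2\}$, such that
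\begin{equation}\label{eq:limit}
I(f_n,g_n)\longrightarrow I(\iota(a,b))\quad\text{for every modular form $I$,}
\end{equation}
and such that
\begin{equation}
Y:\quad y^2=x^3+ax+b
\end{equation}
is Calabi--Yau. The variety $Y$ is the space on which the heterotic string is then compactified.\footnote{If that space is a genus one fibration without a section, $Y$ is its Jacobian, which has the same volume.} For \eqref{eq:MM} this is the familiar limit $c,d\to0$. The definition is deliberately generous: $Y$ may be singular, and the $W_n$ need not converge at all.

When $Z=\PP^1$, the surface $W$ blows down to a Hirzebruch surface. The pairs $(f,g)$ on that surface form a vector space, which contains $(at^4,bt^6)$ for arbitrary $a,b$ of degrees $8$ and $12$. So every such model belongs to one of the families of \cite{MV}, and these have large radius limits. The conclusion of \cite{MM} in six dimensions therefore holds for any number of Wilson lines.

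\section{Four-dimensional compactifications}\label{sec:fourD}

From now on $Z$ is a smooth rational surface.\footnote{The base of a model has a nonzero pluri-anticanonical section. If $X$ has no holomorphic one-forms or two-forms, as is needed for exactly $N=1$ supersymmetry, then $Z$ is rational or Enriques. Enriques surfaces carry geometric compactifications.} If the modular forms of a model have no common zero, then $-K_Z$ is nef, so this is the natural case to begin with.

Such surfaces are of three kinds (see \cite[\S2]{CD}). If $K_Z^2>0$, then $Z$ is a weak del Pezzo surface. If $K_Z^2=0$, there is a nonzero $s\in H^0(Z,-K_Z)$. Then either every $H^0(Z,-wK_Z)$ is spanned by $s^w$, or $Z$ is a \emph{Halphen surface} of some index $m\ge1$. In the last case $|-mK_Z|$ is a base point free pencil of genus one curves, and
\begin{equation}\label{eq:ring}
\bigoplus_{w\ge0}H^0(Z,-wK_Z)=\C[s,r],\qquad \deg s=1,\quad\deg r=m .
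\end{equation}
For $m\ge2$ the curve $C=\{s=0\}$ is reduced with normal crossings, its normal bundle has order $m$, and $mC$ is the only multiple fiber. Every index occurs, by blowing up nine suitable points on a smooth plane cubic. We choose $\{r=0\}$ to be a smooth fiber, and if $m=1$ we choose $C$ smooth as well.

For $k\ge0$, let $W_k=\PP(\OO\oplus\OO(-kK_Z))$, with a fiber coordinate $t$ taking values in $-kK_Z$. A Weierstrass equation over $W_k$ has the form
\begin{equation}\label{eq:normal}
y^2=x^3+\Bigl(\sum_{i=0}^8f_it^i\Bigr)x+\sum_{i=0}^{12}g_it^i,
\end{equation}
where $f_i$ and $g_i$ are homogeneous polynomials in $s,r$ of degrees $4+(4-i)k$ and $6+(6-i)k$.

\begin{theorem}\label{thm:class}
Let $Z$ be a smooth rational surface with $-K_Z$ nef.
\begin{enumerate}
\item[(a)] $Z$ is the base of a Weierstrass Calabi--Yau threefold if and only if $K_Z^2>0$ or $Z$ is a Halphen surface of index $m\le6$.
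\item[(b)] $Z$ carries a model if and only if $K_Z^2>0$ or $Z$ is a Halphen surface of index $m\le42$.
\item[(c)] If $Z$ is a Halphen surface of index $m\ge7$ with twelve fibers of type $I_1$, then every model over $Z$ is birational over $Z$ to one of the form \eqref{eq:normal}, with $1\le k\le6$ and $m\le6+6k$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K_Z^2>0$, let $b$ be a general section of the base point free system $|-6K_Z|$. If $m\le6$, let $b=s^{6-m}r$. In both cases $\int_Z|b|^{-1/3}$ converges, so $y^2=x^3+b$ is Calabi--Yau. Multiplying $b$ by a polynomial in $t$ with twelve simple zeros gives a model with $W=Z\times\PP^1$. In all the remaining cases $H^0(-4K_Z)$ and $H^0(-6K_Z)$ are spanned by $s^4$ and $s^6$, and \eqref{eq:div} proves (a).

Suppose every $H^0(-wK_Z)$ is spanned by $s^w$. Then all modular forms of a model would be constant multiples of powers of $s$. The general fibers would be equivalent to $s(z)\cdot v_0$, which \eqref{eq:div} excludes.

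Next let $1\le k\le6$ and $7\le m\le6+6k$, and consider
\begin{equation}\label{eq:example}
y^2=x^3+s^{6-k}\,t^7+s^{6+6k-m}\,r ,
\end{equation}
which has the form \eqref{eq:normal}. The surface $y^2=x^3+At^7+B$ is a K3 surface when $AB\ne0$. Rescaling $t$ shows that its volume is a constant times $|A^6B|^{-1/21}$. The volume of \eqref{eq:example} is therefore a constant times
\begin{equation}
\int_Z\bigl|s^{42-m}\,r\bigr|^{-2/42}.
\end{equation}
This converges, because $sr=0$ is a reduced normal crossings curve and both $(42-m)/42$ and $1/42$ are less than $1$. So models exist for all $m\le42$. The bound $m\le42$ and part (c) are proved in Appendix~\ref{app:normal}.
\end{proof}

Part (a) shows that a model with $m\ge7$ has no large radius limit over a fixed base. But the base has moduli too, and it might specialize to a surface which does carry a Calabi--Yau threefold. This does not help.

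\begin{theorem}\label{thm:nolimit}
No sequence of models over Halphen surfaces of index at least $7$ has a large radius limit.
\end{theorem}

\begin{proof}
Suppose \eqref{eq:limit} holds. By Theorem~\ref{thm:class}(b) we may assume that the index $m$ is constant. Fix hermitian metrics on the family of surfaces. Choose the generators $s_n,r_n$ in \eqref{eq:ring} to have $L^2$-norm one, with $r_n$ orthogonal to $s_n^m$. Along a subsequence they converge to nonzero sections $s,r$ on $Z_\infty$, with $r$ orthogonal to $s^m$. Thus $\rho=r/s^m$ is not constant, and the monomials $s^{w-mj}r^j$ are linearly independent.

Each $I(f_n,g_n)$ is a polynomial in $s_n$ and $r_n$. By this independence, its coefficients converge. So for $I$ of weight $w$,
\begin{equation}
I\bigl(\iota(a/s^4,\,b/s^6)\bigr)=P_I(\rho),\qquad P_I\in\C[\rho],\quad\deg P_I\le w/m .
\end{equation}
The invariants determine the argument of $\iota$, so $a/s^4$ and $b/s^6$ are rational functions of $\rho$. By \eqref{eq:proper},
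\[
|a/s^4|^{1/4}+|b/s^6|^{1/6}\le\text{const}\cdot(1+|\rho|)^{1/m}.
\]
They are therefore polynomials of degree at most $6/m<1$, that is, constants. By \eqref{eq:div}, $Y$ is not Calabi--Yau.
\end{proof}

The proof uses only the fact that the modular forms are polynomials in $s_n$ and $r_n$. It applies equally well if we regard the same models as lying over blow-downs of the $Z_n$.

There is a simple picture behind these results. Along $C$, only modular forms of weight divisible by $m$ can be nonzero. When some of them are, the K3 fiber has a symmetry which multiplies its two-form by a primitive $m$-th root of unity. No two-torus admits such a rotation when $m\ge7$, although the Narain lattice can. So a neighborhood of $C$ resembles a freely acting version of the quasicrystalline orbifolds of \cite{HMV}.

The equation \eqref{eq:MM} with one Wilson line already gives examples for $7\le m\le12$: take $a=b=c=0$ and $d=s^{12-m}r$, so that the volume is a multiple of $\int|d|^{-1/6}$. If we drop the nef condition, \eqref{eq:MM} even gives models with varying moduli in which the torus is of string size \emph{everywhere}.

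To construct one, start from the minimal elliptic surface $Z_0$ defined by $y^2=x^3+p^3q^2(p+q)$. It has a fiber $I_0^*$ at $p=0$ and a fiber $IV$ at $q=0$, and $H^0(Z_0,-wK)$ consists of the forms of degree $w$ in $p,q$. On the first fiber, blow up a point where the double component meets another component, and then the point where it meets the new curve. On the second fiber, blow up the triple point, then a point where the new curve meets an old component, and then the intersection of the two new curves. The pairs (discrepancy, multiplicity in the fiber) are $(1,3)$, $(2,5)$ on the first fiber and $(1,3)$, $(2,4)$, $(4,7)$ on the second. On the resulting surface $Z$ we therefore have
\begin{equation}
H^0(Z,-wK_Z)=\bigl\langle\, p^iq^{w-i} : 2w/5\le i\le 3w/7\,\bigr\rangle .
\end{equation}
In \eqref{eq:MM} this forces $a=b=0$, $c=\gamma p^4q^6$ and $d=\delta p^5q^7$. We take $\gamma\delta\ne0$.

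All the surfaces \eqref{eq:MM} with $a=b=0$ and $(c,d)\ne0$ are K3 surfaces, so by continuity and homogeneity their volume is comparable to $(|c|^{1/10}+|d|^{1/12})^{-2}$. On $Z_0$ this behaves like $|p|^{-2\cdot2/5}$ and $|q|^{-2\cdot7/12}$ near the two fibers. Their log canonical thresholds are $1/2>2/5$ and $2/3>7/12$, so the total volume is finite and we have a model. The ratio $c^6/d^5$ is proportional to $q/p$, so the moduli vary. Yet for all $\gamma,\delta$ they stay on the compact curve $\psi_4=\psi_6=0$, which does not meet the boundary $\chi_{10}=\chi_{12}=0$.

\section{Two smooth models}\label{sec:smooth}

The fourfolds written down so far are singular. We obtain smooth ones by turning on all of the Wilson lines.

Let $Z$ be either $\PP^2$ or a general Halphen surface of index $12$, and let $C=\{s=0\}$ be a smooth anticanonical curve. Choose a morphism $\phi:C\to\PP^1$ such that
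\begin{equation}
L=\OO_C(-K_Z)\otimes\phi^*\OO(-1)
\end{equation}
has order exactly $12$ in $\operatorname{Pic}(C)$. For $\PP^2$, we first pick $L$ and then take a general pencil in the degree $9$ bundle $\OO_C(3)\otimes L^{-1}$. For the Halphen surface, $\phi$ is constant.

Blow up $Z\times\PP^1$ along the graph of $\phi$ to get $\widehat W$. The strict transform $D\cong C\times\PP^1$ has normal bundle $L\boxtimes\OO(-1)$. Contracting $D$ to a curve $\widetilde C\cong C$ gives a $\PP^1$-bundle $\pi:W\to Z$.\footnote{This is the classical elementary transformation. In the Halphen case $W=W_1$. Threefolds with nef anticanonical class of this general type are studied in \cite{BP}.}

\begin{theorem}\label{thm:smooth}
Let $X$ be the general Weierstrass fourfold over $W$.
\begin{enumerate}
\item[(a)] $X$ is a smooth, simply connected Calabi--Yau fourfold, with $\chi(X)=288$ and with $c_2(X)$ even. Its Hodge numbers $(h^{1,1},h^{2,1},h^{3,1})$ are $(3,0,37)$ over $\PP^2$ and $(12,1,29)$ over the Halphen surface.
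\item[(b)] Every fiber of $X\to Z$ is a K3 surface with at worst rational double points, and the monodromy group is all of $O^+(\Lambda^{2,18})$.
\item[(c)] Every small deformation of $X$ arises from the same construction. Every model whose elliptic fibration is birational to $X\to W$ has the same general K3 fibers as $X\to Z$.
\item[(d)] No sequence in the Halphen family has a large radius limit. No sequence in the family over $\PP^2$ has a large radius limit of $\mathfrak{so}(32)$ type, or one in which $Y$ is smooth.
\end{enumerate}
\end{theorem}

The proof occupies this section and the next two, except for (d). That part follows from Theorem~\ref{thm:nolimit} in the Halphen case, and is proved for $\PP^2$ in Appendix~\ref{app:plane}.

Let $T$ be the pullback of a point of $\PP^1$ to $\widehat W$. Then $-K_{\widehat W}=D+2T$. The class $\xi=D+T$ descends to $W$, and
\begin{equation}
-K_W=2\xi,\qquad \xi|_{\widetilde C}=L,\qquad\xi^3=\deg L=0 .
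\end{equation}
For $n\ge0$ the bundle $nT$ has $n+1$ sections and no higher cohomology. The restriction $(jD+nT)|_D=L^j\boxtimes\OO(n-j)$ has no cohomology at all for $1\le j\le11$. We now add $D$ to $nT$ one copy at a time. We find that $|\xi|$ is a pencil $\langle q_0,q_1\rangle$ with base locus $\widetilde C$. For $n\le11$ we find that $H^1(W,n\xi)=0$ and that every section of $n\xi$ is a form in $q_0,q_1$. For $n=12$ there is one additional section $R$, which vanishes nowhere on $\widetilde C$. Hence
\begin{equation}\label{eq:fg}
f=\Phi_8(q_0,q_1),\qquad g=\Phi_{12}(q_0,q_1)+R
\end{equation}
with general binary forms $\Phi_8,\Phi_{12}$, after rescaling $R$.

Over $Z\setminus C$ we use $t=q_0/q_1$ as a fiber coordinate and trivialize $-K_Z$ by $s$. The fiber over $z$ is then
\begin{equation}\label{eq:fiber}
y^2=x^3+\Phi_8(t)\,x+\Phi_{12}(t)+P_z(t).
\end{equation}
The polynomial $P_z$ depends nontrivially on $z$, because $R$ is not a form in $q_0,q_1$.

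The system $|12\xi|$ has no base points, so $\{g=0\}$ and $X$ are smooth by Bertini's theorem. The sections $q_0,q_1,R$ define a morphism
\begin{equation}\label{eq:genusone}
W\longrightarrow\PP(1,1,12).
\end{equation}
Its general fibers have trivial normal bundle and degree zero against $K_W$, so they are curves of genus one.

The fibers \eqref{eq:fiber} are K3 surfaces because $\Phi_8$ has simple zeros. Over $z\in C$, choose a fiber coordinate $u$ vanishing on $\widetilde C$. Then
\[
f=\Phi_8(\phi(z))\,u^8,\qquad g=\Phi_{12}(\phi(z))\,u^{12}+R_z(u),\qquad R_z(0)\ne0 .
\]
The discriminant is nonzero at $u=0$, and there is no $(4,6)$-point unless $\Phi_8(\phi(z))=0$. That happens for only finitely many $z$, and at those points $g$ has simple zeros for general $\Phi_{12}$. So every fiber is a K3 surface, and the heterotic moduli define a morphism from $Z$ to the \emph{interior} of the Narain space. For $Z=\PP^2$ this morphism is finite, since $-K_Z$ is ample.

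As $X\to Z$ has reduced fibers, a simply connected general fiber and a simply connected base, $X$ is simply connected. The Leray spectral sequence for $X\to W$ gives $h^{p,0}(X)=0$ for $p=1,2,3$, so the holonomy is $SU(4)$.

Let $\sigma$ be the zero section and $c_i=c_i(W)$. The standard formulas \cite{SVW,FMW} are
\begin{equation}
\chi(X)=12c_1c_2+360c_1^3,\qquad c_2(X)=12\sigma c_1+c_2+11c_1^2 .
\end{equation}
Here $c_1c_2=24$ and $c_1^3=0$, so $\chi(X)=288$. Moreover $c_1=2\xi$ and
\[
c_2=\pi^*\bigl(c_2(Z)-c_1(Z)^2\bigr)+2\xi\cdot\pi^*c_1(Z).
\]
Since $c_2(Z)-c_1(Z)^2$ has degree $12-2K_Z^2$, the class $c_2(X)$ is even. The quantization condition \cite{Witten} therefore allows vanishing flux, and the tadpole \cite{SVW} is canceled by $\chi/24=12$ D3-branes.

\section{Five-branes and monodromy}\label{sec:branes}

The K3 surfaces $S_v$ become singular along a hypersurface $\{\delta=0\}$ in $V$, where $\delta$ is an invariant of weight $264$ \cite{NU}. A general point of this hypersurface gives a single node, and a loop around it acts on $\Lambda^{2,18}$ as the reflection in a $(-2)$-vector. These are the elementary $\mathfrak{su}(2)$ five-branes of \cite{MM}. In our models they lie on the curve $\delta(f,g)=0$, of class $-264K_Z$. We now show that the monodromy is as large as possible.

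Let $V^\circ\subset V$ parameterize the smooth K3 surfaces. By the Torelli theorem and the surjectivity of the period map, the monodromy of the family over $V^\circ$ generates $O^+(\Lambda^{2,18})$ together with $-1$. Write $v=(\Phi_8,\Phi_{12})$, so that \eqref{eq:fiber} is $S_{v+P_z}$, and set
\[
\mathcal U=\{(v,z): z\notin C,\ v+P_z\in V^\circ\}\cong V^\circ\times(Z\setminus C).
\]
The monodromy over $\mathcal U$ is the same as over $V^\circ$. The projection $(v,z)\mapsto v$ is a topological fiber bundle over a Zariski open subset of $V$. The fundamental group of a general fiber thus has normal image in $\pi_1(\mathcal U)$. It follows that the monodromy group $\Gamma$ of $X\to Z$ is normal in $O^+(\Lambda^{2,18})$.

We claim that $\Gamma$ contains a reflection. Suppose that, for general $v$, the function $z\mapsto\delta(v+P_z)$ had no zeros. It would be a unit on $Z\setminus C$, hence constant, since $C$ is irreducible. Then $\delta$ would be unchanged when we translate $g$ by some nonzero polynomial $P_z-P_{z'}$. The forms of degree $12$ are an irreducible representation of $\PGL$, so $\delta$ would not depend on $g$ at all, which is absurd. Hence the hypersurface $\delta(v+P_z)=0$ dominates $V$. By generic smoothness, a general surface $z\mapsto v+P_z$ meets $\{\delta=0\}$ transversally at a general point. This proves the claim.

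The group $O^+(\Lambda^{2,18})$ acts transitively on $(-2)$-vectors by Eichler's criterion, and is generated by their reflections by Kneser's theorem (see \cite{GHS} for both). A normal subgroup containing one such reflection is the whole group. This completes the proof of Theorem~\ref{thm:smooth}(b).

In particular, the monodromy preserves no isotropic plane. So even for a single member of the family, there is no global way to separate the heterotic moduli into a K\"ahler class, a complex structure and Wilson lines.

\section{Moduli and duality frames}\label{sec:moduli}

There are two ways in which these models might still be geometric in disguise: $X$ might have deformations that we have missed, or it might have another K3 fibration. We exclude both.

Let $X'$ be a small deformation of $X$. The zero section has normal bundle $K_W$, and $H^1(W,K_W)=0$, so it deforms to a divisor $W'\subset X'$ \cite{Kodaira}. A sufficiently ample line bundle on $W$ pulls back to a bundle on $X$ with no higher cohomology. Since $h^{2,0}(X)=0$, this bundle deforms to $X'$ with all of its sections. They define a morphism which embeds $W'$ and has three-dimensional image, hence a retraction $X'\to W'$. Its fibers are again integral curves of arithmetic genus one, so $X'$ is a Weierstrass fourfold over $W'$.\footnote{For a general theorem of this kind, see \cite{KollarDef}.}

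By the stability of fiber structures \cite{Kodaira}, $W'$ is a $\PP^1$-bundle over a small deformation $Z'$ of $Z$. Since $H^1(W,\xi)=0$, the sections $q_0,q_1$ deform. Their determinant on the fibers of $W'\to Z'$ cuts out a smooth anticanonical curve $C'$, and they exhibit $W'$ as the elementary transform associated with some map $\phi':C'\to\PP^1$. The deformed section $g'$ does not vanish on the base curve of the pencil. So the line bundle $L'$ has trivial twelfth power, and by continuity its order is exactly $12$. Thus $X'$ comes from our construction, and in the Halphen case $Z'$ is again a Halphen surface of index $12$.

We can now find the Hodge numbers. The Mordell--Weil group has rank zero, because the monodromy fixes no nonzero vector of $\Lambda^{2,18}$. All elliptic fibers are irreducible, so the Shioda--Tate--Wazir formula \cite{Wazir} gives $h^{1,1}(X)=h^{1,1}(Z)+2$, which is $3$ or $12$.

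Deformations of $X$ are unobstructed, and an isomorphism close to the identity preserves the fibrations. So $h^{3,1}(X)$ is the number of parameters in the construction. The pair $(Z,C)$ has $1$ modulus for the plane and $10$ for a blow-up of the plane in nine points. The map $\phi$ has $18$ parameters and $1$ parameter, respectively. The torsion condition removes one parameter, automorphisms of $\PP^1$ remove three, and $(f,g)$ up to scale adds $9+14-1=22$. The totals are $37$ and $29$. Finally, the relation $\chi=6(8+h^{1,1}+h^{3,1}-h^{2,1})$ of \cite{SVW} gives $h^{2,1}=0$ and $1$. This completes the proof of (a).

Next, let $(W'',f'',g'')$ be a model over any surface $Z''$ whose elliptic fibration is birational to $X\to W$. The holomorphic four-form is unique up to scale, so we may assume that $f'',g''$ are the pullbacks of $f,g$. Suppose a prime divisor $E\subset W''$ were contracted in $W$, with discrepancy $a_E\ge1$. Regularity of $g''$ would require $\ord_E\{g=0\}\ge6a_E$. But $\{g=0\}$ is smooth, so $\ord_E\{g=0\}\le a_E$. Hence $W''\dashrightarrow W$ is an open embedding outside codimension two. A general fiber of $W''\to Z''$ therefore maps isomorphically to a rational curve $\ell\subset W$ with trivial normal bundle, and $\xi\cdot\ell=1$.

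In the Halphen case $\xi=\Sigma+\pi^*C$, where $\Sigma$ is the strict transform of $Z\times\phi(C)$. If $\pi(\ell)$ were a curve, then $\ell\to Z$ would be a free rational curve, and $\xi\cdot\ell\ge\pi^*(-K_Z)\cdot\ell\ge2$. In the case of $\PP^2$, the two fibrations $\pi$ and \eqref{eq:genusone} show that the effective cone of $W$ is spanned by the hyperplane class $H$ and $\xi$. An ample divisor on $Z''$ gives a nonzero effective class of degree zero on $\ell$, and this forces $H\cdot\ell=0$. In both cases $\ell$ is a fiber of $\pi$, which completes the proof of (c).

\section{Discussion}

In six dimensions, the fiberwise construction leads back to geometry because the base is $\PP^1$, whose anticanonical bundle has plenty of sections. A surface is less accommodating. A geometric compactification needs suitable sections of $-4K_Z$ and $-6K_Z$, while a family of K3 surfaces can make do with modular forms of much higher weight. Halphen surfaces measure the difference precisely: the bound $6$ becomes $42$. The model over $\PP^2$ shows that there are further obstructions, even when the base is as simple as possible.

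Several questions remain. For the model over $\PP^2$, we have not excluded an $\mathfrak e_8\oplus\mathfrak e_8$ limit on a singular threefold. Our classification assumes that $-K_Z$ is nef, and the last example of Section~\ref{sec:fourD} shows that there is more to find without that assumption. We also do not claim that the new vacua are disconnected from geometric ones under changes of topology. Blowing a Halphen surface down to $\PP^2$ turns \eqref{eq:normal} into a singular member of a larger, geometric family, and the physics of that transition deserves study. Finally, our analysis is classical. We have not computed the non-perturbative superpotential, or constructed the heterotic worldsheet theory.

\appendix

\section{Normal forms over Halphen surfaces}\label{app:normal}

Let $Z$ be a Halphen surface of index $m\ge7$, let $\rho=r/s^m$, and let $(W,f,g)$ be any model over $Z$. We prove that $m\le42$, and we prove Theorem~\ref{thm:class}(c).

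\subsection{Descent to the pencil}

Let $F$ be a very general fiber of $\rho$. By adjunction, $f$ and $g$ restrict to pluri-anticanonical sections on the smooth surface $W_F=\pi^{-1}(F)$. Blow $W_F$ down to a $\PP^1$-bundle over $F$. Since $K_F$ is trivial, the invariants of $(f,g)$ are constant along $F$. The general fiber is stable, so all fibers lie in one stable orbit. In particular there is no $(4,6)$-point, so nothing was blown down. The structure group of the bundle reduces to the finite stabilizer, and
\[
W_F=(\widetilde F\times\PP^1)/G .
\]
Here $G\subset\PGL$ is finite, $\widetilde F\to F$ is a connected \'etale $G$-cover, and the pullbacks of $f,g$ are constant along $\widetilde F$.

Multiples of $-K_{W_F}$ define the map $W_F\to\PP^1/G$. These maps fit together to give a rational map from $W$ to a surface fibered in rational curves over the $\rho$-line. By Tsen's theorem, that surface has function field $\C(\rho,t)$. We obtain a rational map $\psi=(\pi,t):W\dashrightarrow Z\times\PP^1$ of degree $|G|$. The anticanonical section $\psi^*(s\wedge\partial_t)$ is also constant along $\widetilde F$, so
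\begin{equation}
f=\psi^*\bigl(f'(\rho,t)\,(s\wedge\partial_t)^4\bigr),\qquad g=\psi^*\bigl(g'(\rho,t)\,(s\wedge\partial_t)^6\bigr)
\end{equation}
for some rational functions $f',g'$.

Suppose a generically finite map $\psi$ sends a prime divisor $E$ onto a prime divisor $E'$ with ramification index $e$. Then for any rational section $\theta$ of $-nK$,
\begin{equation}\label{eq:ram}
\ord_E\psi^*\theta=e\,\ord_{E'}\theta-n(e-1).
\end{equation}
So regularity along $E$ implies regularity along $E'$. Applying this to the divisors which dominate $Z$, we find that $(f',g')\in V\otimes\C(\rho)$.

\subsection{Local equations}

For $p\in\C$, put $z=\rho-p$ and $v=(f',g')$. For $p=\infty$, put $z^m=1/\rho$ and $v=(z^4f',z^6g')$. Call a fiber coordinate over $\C((z))$ \emph{admissible} if the coefficients of $v$ in that coordinate lie in $\C[[z]]$. We claim that admissible coordinates exist at every $p$.

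For all but finitely many $p$, the coordinate $t$ is admissible. For the others, take a general very ample curve $B\subset Z$, so that $\pi^{-1}(B)$ is smooth. Every non-multiple fiber has a component of multiplicity one, and $C$ is reduced. So in each case $z$ is a local coordinate on $B$ at some point above $p$, and $s/z$ is a unit there if $p=\infty$. By adjunction, $v$ defines rational pluri-anticanonical sections on $B\times\PP^1$ near $z=0$, whose pullbacks to $\pi^{-1}(B)$ are regular.

Blow up points of $B\times\PP^1$ above $z=0$ until some component of the fiber of $\pi^{-1}(B)$ dominates a curve. By \eqref{eq:ram} our sections are regular along that curve, so their poles lie in a proper part of the fiber. Contract $(-1)$-curves in the polar locus for as long as possible. Any remaining polar curve has self-intersection at most $-2$, so $K$ has nonnegative degree on it. If one of the sections had divisor $P-N$ with polar part $N\ne0$, then
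\[
0\ge -nK\cdot N=P\cdot N-N^2>0,
\]
because a proper part of a fiber is negative definite. So there are no poles left. Contracting further to a $\PP^1$-bundle proves the claim.

\subsection{The global equation}

Fiber coordinates over $\C((z))$, up to $\PGL(\C[[z]])$, are homothety classes of lattices in $\C((z))^2$. These are the vertices of a tree \cite{Serre}.\footnote{The use of this tree to compare integral forms of an equation is standard; compare \cite{KollarPoly}.} Choosing admissible lattices at the finite points gives a vector bundle on the affine line, which is trivial. So we may assume that $f',g'\in\C[\rho,t]$.

Now consider $p=\infty$. Any two vertices lie on a path of the form $z^n\tau$, $n\in\Z$, for some coordinate $\tau$. Along such a path, the order of each coefficient of $v$ is an affine function of $n$. Hence the admissible vertices form a subtree. The Galois group $\mu_m$ of $\C((z))$ over $\C((1/\rho))$ preserves this subtree, and fixes the vertex of $t$. It therefore fixes the admissible vertex nearest to $t$. It also fixes any lattice representing that vertex, since it preserves orders of determinants.

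Gluing this lattice to $\C[z^{-1}]^2$ gives a $\mu_m$-equivariant vector bundle on the $z$-sphere. It is a sum of two equivariant line bundles: choose a subbundle of maximal degree generated by an eigensection, and average a splitting. The group acts trivially on the fiber at $z=\infty$. So generators of the two summands over $\C[z^{-1}]$ are invariant, and they form a basis of $\C[\rho]^2$. After this change of basis, $z^kt$ is admissible for some $k\ge0$. Explicitly, the monomials $\rho^jt^i$ satisfy
\begin{equation}\label{eq:weights}
mj+ki\le4+4k\ \text{ in } f',\qquad mj+ki\le6+6k\ \text{ in } g'.
\end{equation}

In terms of the coordinate $s^kt$, this says that $(f',g')$ has the form \eqref{eq:normal}. Its volume is that of $X$ divided by $|G|$, so it is finite. If $k\ge7$, then $f'$ and $g'$ have degrees at most $4$ and $6$ in $t$, and every fiber has a $(4,6)$-point at infinity. Thus $k\le6$. By \eqref{eq:div}, $\rho$ must actually occur in $f'$ or $g'$. Then \eqref{eq:weights} gives
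\[
m\le6+6k\le42,
\]
and $k\ge1$ because $m\ge7$.

\subsection{The covering group}

It remains to show that $G$ is trivial when there are twelve fibers of type $I_1$. In that case the monodromy on $H_1(F,\Z)$ is $\operatorname{SL}_2(\Z)$ \cite{Moishezon}. The kernel of $H_1(F,\Z)\to G$ is invariant under monodromy, so $G\cong(\Z/n)^2$. Since $G\subset\PGL$, we have $n\le2$.

Suppose $n=2$. The map $\PP^1\to\PP^1/G$ has three branch points, one for each nonzero element of $G=H_1(F,\Z/2)$. The monodromy permutes them transitively. They are therefore the zeros of an irreducible polynomial $\beta(\rho,t)$ of degree $3$ in $t$. By \eqref{eq:ram} with $e=2$, we see that $\beta^2$ divides $f'$ and $\beta^3$ divides $g'$. Give $\rho$ and $t$ weights $m$ and $k$. By \eqref{eq:weights}, $\beta$ has weighted degree at most $2+2k$. As it involves $t^3$, we get $k\le2$, so its weighted degree is at most $6<m$. Then $\beta$ does not involve $\rho$, and cannot be irreducible. Hence $G$ is trivial and $\psi$ is birational.

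\section{Degenerations of the model over the plane}\label{app:plane}

Suppose that a sequence of models \eqref{eq:fg} over $\PP^2$ has a large radius limit $(a,b)$. The curve $C$ and the map $\phi$ may vary and degenerate. We normalize the cubics $s_n$ so that a subsequence converges to a nonzero cubic $s$.

\subsection{The $\mathfrak{so}(32)$ boundary}

By \eqref{eq:fiber}, an invariant of weight $w$ which involves only $f$ is a constant multiple of $s_n^w$. Its limit is a constant multiple of $s^w$. The map $h\mapsto h^2$ is finite and equivariant, so for $\iota_2$ these invariants determine $(a/s^4,b/s^6)$ up to finitely many choices. Both ratios are therefore constant, contradicting \eqref{eq:div}.

\subsection{The $\mathfrak e_8\oplus\mathfrak e_8$ boundary}

For $\iota_1$, the quadratic invariant of $f$ gives $a=\alpha s^4$ for a constant $\alpha$. Assume that $Y$ is smooth. Then $b\not\equiv0$, and $db\ne0$ at every point where $a=b=0$. We will obtain a contradiction by following the genus one fibers of \eqref{eq:genusone} into the limit.

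The models form an algebraic family, so the limit is also attained along an algebraic curve $B$ at a point $0$, with local parameter $\epsilon$. Let $\mathcal W$ be the total space of the threefolds over $B\setminus\{0\}$. Extend the order of vanishing along $\{0\}\times\PP^2$ to the algebraic closure of $\C(B\times\PP^2)$. By semistable reduction in invariant theory \cite[Lemma 5.3]{Mumford}, there is a fiber coordinate $\tau$ over that field in which $(f,g)$ is integral. Its reduction has the same invariants as $\iota_1(a,b)$, so it is not stable and has a $(4,6)$-point. Move that point to $\tau=0$, and rescale $\tau$ by a small rational power of $\epsilon$. The reduction then becomes exactly $(a\tau^4,b\tau^6)$.

Define the valuation of a polynomial in $\tau$ to be the least valuation of its coefficients. This restricts to a divisorial valuation on $\mathcal W$. It corresponds to a component $W_0$ of the fiber over $0$ in a suitable smooth model of $\mathcal W$, and $W_0$ dominates $\PP^2$. After a finite base change of $B$, we may rescale a section $q$ of $\xi$ by a power of $\epsilon$ so that it has a nonzero reduction $u_0\tau+u_1$. The function $\varrho=g/q^{12}$ is constant on the fibers of \eqref{eq:genusone}, and its restriction to $W_0$ is
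\begin{equation}
\varrho=\frac{b\,\tau^6}{(u_0\tau+u_1)^{12}} .
\end{equation}
This depends on $\tau$, so $(\pi,\varrho):W_0\dashrightarrow\PP^2\times\PP^1$ is generically finite.

Every component of a limit of genus one curves has geometric genus at most one. Thus $W_0$ is covered by curves $\Gamma$ of genus at most one, on which $\varrho$ is constant. Their images in $\PP^2$ are curves, and they pass through general points.

Suppose $\alpha\ne0$. The function $f^3/g^2$ is also constant on the fibers of \eqref{eq:genusone}, and it restricts to $\alpha^3s^{12}/b^2$ on $W_0$. This is not constant, by \eqref{eq:div}. So the images of the $\Gamma$ are components of general members of the pencil $b=\lambda s^6$. A general member is smooth away from the base locus by Bertini's theorem, and smooth on the base locus because $db\ne0$ there. It is thus a smooth plane curve of degree $18$, with genus $136$. This is a contradiction.

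Suppose $\alpha=0$, so that the curve $b=0$ is smooth. The Hessian covariant
\[
\mathcal H=12\,g\,\partial_\tau^2g-11\,(\partial_\tau g)^2
\]
reduces to $-36\,b^2\tau^{10}$. The expression $\zeta=-q^4\mathcal H/(36g^2)$ is independent of the choice of fiber coordinate, and is a rational section of $\pi^*\OO(6)$. On $W_0$ it satisfies
\begin{equation}
\zeta^3=\frac{(u_0\tau+u_1)^{12}}{\tau^6}=\frac b\varrho .
\end{equation}
So $b$ is a cube on each general $\Gamma$, and these curves lift to the cyclic triple cover of $\PP^2$ branched along $b=0$. That surface is smooth, and its canonical bundle is the pullback of $\OO(9)$. A surface of general type cannot be covered by curves of genus at most one. This contradiction completes the proof of Theorem~\ref{thm:smooth}(d).

\end{document}
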